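# A short proof of the correlation bound for distant parts of a factor of IID, with the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhausz, Gerencsér, Harangi and Vizer proved that functions of two parts of a factor of i.i.d. process on the $d$-regular tree have correlation at most $k(d-1)^{1-k/2}$, where $k$ is the distance between the convex hulls of the parts. We prove a slightly stronger inequality in under a page, using Parseval's identity, one application of Cauchy–Schwarz, and a count of disjoint subtrees. A refinement of the argument gives the optimal constant for every $d$ and $k$.

## 1. Introduction

Let $T$ be the $d$-regular tree, $d\ge3$, with vertex set $V$, and put $q=d-1$. Automorphisms act on labellings of $V$ by $(\gamma z)_v=z_{\gamma^{-1}v}$. Let $Z=(Z_v)_{v\in V}$ be independent and uniform on $[0,1]$. A *factor of i.i.d.* is a process $X=F(Z)$, where $M$ is any measurable space and $F:[0,1]^V\to M^V$ is measurable and commutes with all automorphisms of $T$.

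Throughout, $X$ is a factor of i.i.d., and $V_1,V_2\subset V$ are nonempty, possibly infinite sets whose convex hulls are at distance $k\ge1$. We consider real random variables of finite variance
$$f=h_1\big((X_v)_{v\in V_1}\big),\qquad g=h_2\big((X_v)_{v\in V_2}\big),$$
where $h_1,h_2$ are measurable. If either variance vanishes, the correlation is $0$ by convention.

### Previous results

Pemantle [10] proved a qualitative asymptotic independence theorem for a wider class of invariant processes. For two vertices at distance $k$, Backhausz, Szegedy and Virág [2] proved the sharp correlation bound $(k+1-2k/d)\,q^{-k/2}$. For general sets, the main theorem of Backhausz, Gerencsér, Harangi and Vizer [1, Theorem 1.1] is
$$|\operatorname{corr}(f,g)|\le k\,q^{1-k/2}.\tag{1}$$

I know of no earlier proof of (1) other than the one in [1]. It has five stages:

1. Polarization reduces the problem to a single function.
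2. Averaging over Haar measure makes that function invariant.
3. The function is turned into a process on directed edges, and the edges are identified with a sharply transitive subgroup of $\operatorname{Aut}(T)$.
4. The Koopman representation of this subgroup is decomposed into quasi-regular representations.
5. The powers of the non-backtracking operator are bounded in norm.

### What is new

The main contribution is a direct proof of the following theorem.

**Theorem 1.** *If $k\ge2$, then*
$$|\operatorname{corr}(f,g)|\le (k-1)\,q^{1-k/2}.$$

For $k=1$ the right side of (1) is $\sqrt q>1$, so Theorem 1 implies (1) in full. The proof, in Section 2, needs none of the five stages. The only tool it shares with [1] is the standard orthonormal basis of a product space.

The idea is to distribute the variance of $f$ over the vertices in a way that respects the symmetries of $f$. A region far from $V_1$ has many disjoint symmetric copies, so it receives little of the variance.

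In Section 3, which is not needed for (1), the same idea gives the exact constant.

**Theorem 2.** *Fix $d\ge3$ and $k\ge1$, and let $b=(k-1)(q-1)$. The supremum of $|\operatorname{corr}(f,g)|$ over all $X,V_1,V_2,h_1,h_2$ as above is*
$$\rho_k=\frac{b+\sqrt{b^2+4q}}{2\,q^{k/2}}.$$

For example, when $d=3$ the bound (1) is below $1$ only for $k\ge9$, whereas already $\rho_3=(1+\sqrt3)/\sqrt8<1$.

### Sources of the ideas

The measure $\mu_f$ below is the law of a uniformly chosen point of the Fourier spectral sample. Galicza and Pete [3] combine this device with symmetry to rule out sparse reconstruction. It is also the Shapley allocation of variance; see Owen [9]. Product bases were used to compare a Bernoulli shift with the action on its index set by Kechris and Tsankov [6] and by Lyons and Nazarov [8]. Splitting a sum according to position along a geodesic is familiar from Haagerup's inequality [4], and the Cauchy–Schwarz step is in the spirit of Herz's majorization principle [5]. No result of these papers is assumed.

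## 2. Proof of Theorem 1

Call a real function of $Z$ *normalized* if it has mean $0$ and variance $1$.

**Lemma.** *To each normalized $f$ one can assign a probability measure $\mu_f$ on $V$ with the following properties.*

*(a) If $\gamma$ is an automorphism and $f(\gamma Z)=f(Z)$ almost surely, then $\mu_f$ is $\gamma$-invariant.*

*(b) For all normalized $f,g$ and every finite partition $(C_j)$ of $V$,*
$$|\mathbb E fg|\le\sum_j\sqrt{\mu_f(C_j)\,\mu_g(C_j)}.$$

*Proof.* Write the binary digits of the labels $Z_v$ as independent fair signs $\xi_{v,i}$, where $(v,i)\in V\times\mathbb N$. For finite $S\subset V\times\mathbb N$ let $\chi_S=\prod_{(v,i)\in S}\xi_{v,i}$. These products are orthonormal and span the functions of finitely many signs, so they form an orthonormal basis of $L^2$.

Let $\hat f(S)=\mathbb E f\chi_S$, and note that $\hat f(\emptyset)=0$. For $A\subset V$ and $S\neq\emptyset$ put
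$$w_S(A)=\frac{|S\cap(A\times\mathbb N)|}{|S|},\qquad\text{and define}\qquad \mu_f=\sum_{S\ne\emptyset}\hat f(S)^2\,w_S .$$
Each $w_S$ is a probability measure on $V$. By Parseval's identity, so is $\mu_f$.

For (a), let $\gamma$ act on the first coordinate of $V\times\mathbb N$. Since $\chi_{\gamma S}(\gamma Z)=\chi_S(Z)$ and $\gamma Z$ has the law of $Z$, we have $\hat f(\gamma S)=\hat f(S)$. Also $w_{\gamma S}(\gamma A)=w_S(A)$. Hence $\mu_f(\gamma A)=\mu_f(A)$.

For (b), Parseval's identity and $\sum_j w_S(C_j)=1$ give
$$\mathbb E fg=\sum_j\ \sum_{S\ne\emptyset}\hat f(S)\,\hat g(S)\,w_S(C_j).\tag{2}$$
Apply Cauchy–Schwarz to each inner sum. ∎

*Proof of Theorem 1.* We may assume that $f$ and $g$ are normalized. Let $x_0,x_1,\dots,x_k$ be the shortest path from the hull of $V_1$ to the hull of $V_2$. For $1\le j\le k$, let $D_j$ be the set of vertices closer to $x_j$ than to $x_{j-1}$.

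The set $D_1$ is a $q$-ary tree with root $x_1$, and it is disjoint from $V_1$. Any automorphism of this rooted tree extends by the identity to an automorphism $\gamma$ of $T$ that fixes every $v\in V_1$. By equivariance, $F(\gamma Z)_v=F(Z)_v$ for these $v$. So $\gamma$ preserves $f$, and by (a) it preserves $\mu_f$.

These automorphisms transitively permute the $q^{j-1}$ disjoint subtrees rooted at depth $j-1$ in $D_1$. One of these subtrees is $D_j$, so
$$\mu_f(D_j)\le q^{1-j}.$$

Now delete the $k-2$ edges of the path $x_1,\dots,x_{k-1}$. This partitions $V$ into components $C_1,\dots,C_{k-1}$ with $x_j\in C_j$. We have
$$\mu_f(C_j)\le q^{1-j},\qquad \mu_g(C_j)\le q^{1-(k-j)}.$$
The first inequality is trivial for $j=1$ and follows from $C_j\subset D_j$ for $j\ge2$. The second is the first with the roles of $V_1$ and $V_2$ exchanged. By (b),
$$|\mathbb E fg|\le\sum_{j=1}^{k-1}\sqrt{q^{1-j}\,q^{1-(k-j)}}=(k-1)\,q^{1-k/2}.\qquad ∎$$

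## 3. The optimal constant

We now prove Theorem 2, keeping the notation above and allowing $k=1$. Delete all $k$ edges of the path $x_0,\dots,x_k$, and let $P_j$ be the component of $x_j$. Thus
$$P_0=V\setminus D_1,\qquad P_j=D_j\setminus D_{j+1}\quad(0<j<k),\qquad P_k=D_k.$$
The number $\rho_k$ is the largest eigenvalue, and the operator norm, of the symmetric matrix
$$Q=q^{-k/2}\begin{pmatrix}0&\sqrt q\\ \sqrt q&b\end{pmatrix}.$$

### Upper bound

We make the count of subtrees exact by moving the mass of $\mu_f$ to infinity.

Run a non-backtracking random walk from a vertex $v$, choosing each step uniformly among those allowed. Say that the walk *ends in* a set if it eventually stays there. The walk is self-avoiding, so it ends in exactly one $P_j$. Let $p_j(v)$ be the probability that it ends in $P_j$.

Since $\sum_jp_j=1$, identity (2) also holds with $\int p_j\,dw_S$ in place of $w_S(C_j)$. For normalized $f,g$, Cauchy–Schwarz then gives
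$$|\mathbb E fg|\le\sum_{j=0}^k\sqrt{a_ja_j'},\qquad\text{where } a_j=\int p_j\,d\mu_f,\quad a'_j=\int p_j\,d\mu_g.\tag{3}$$

Start the walk from a $\mu_f$-random vertex, so that it ends in $P_j$ with probability $a_j$. Write $a_0=s^2$ and $1-a_0=t^2$ with $s,t\ge0$. With probability $t^2$ the walk ends in $D_1$. In that case it ends in exactly one of the $q^{j-1}$ subtrees rooted at depth $j-1$ in $D_1$. By the invariance of $\mu_f$ shown in Section 2, these subtrees are equally likely. So the walk ends in $D_j$ with probability exactly $t^2q^{1-j}$, and
$$a_0=s^2,\qquad a_j=t^2(q-1)q^{-j}\quad(0<j<k),\qquad a_k=t^2q^{1-k}.\tag{4}$$

By symmetry, $a'_{k-j}$ is given by the formula for $a_j$ with some nonnegative unit vector $(s',t')$ in place of $(s,t)$. Therefore
$$\sum_{j=0}^k\sqrt{a_ja'_j}=q^{-k/2}\big(\sqrt q\,(st'+ts')+b\,tt'\big)=(s,t)\,Q\,(s',t')^{\mathsf T}.\tag{5}$$
This is at most $\rho_k$, and (3) gives the upper bound.

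### Lower bound

Let $\xi_v=\xi_{v,1}$. Take the $\mathbb R^{\mathbb N}$-valued factor of i.i.d. that records all sphere sums:
$$X_v(m)=\sum_{u:\ \operatorname{dist}(u,v)=m}\xi_u\qquad(m\ge0).$$
Let $V_1=P_0$ and $V_2=P_k$. Choose a nonnegative unit eigenvector $(s,t)$ of $Q$ with eigenvalue $\rho_k$. Define $a_j$ by (4) for this vector, and set $a_j'=a_{k-j}$. By (5), $\sum_j\sqrt{a_ja_j'}=\rho_k$.

Let $L_m$ be the sum of $\xi_u$ over the $q^m$ vertices of $P_0$ at distance $m$ from $x_0$. Let $N_m$ be the sum over the $q^m$ vertices of $D_1$ at distance $m$ from $x_1$. Both are functions of $(X_v)_{v\in V_1}$, because $\xi_u=X_u(0)$ and $N_m=X_{x_0}(m+1)-L_{m+1}$. For an integer $R>k$ put
$$f=\frac1{\sqrt R}\sum_{m=0}^{R-1}q^{-m/2}\,(sL_m+tN_m),$$
and define $g$ in the same way from the other end of the path. Both are normalized linear combinations of the $\xi_u$ with nonnegative coefficients.

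For $0\le j\le k$ and $1\le m\le R-k$, let $W_{j,m}$ be the set of vertices of $P_j$ at distance $m$ from $x_j$. It has $q^m$ elements if $j\in\{0,k\}$, and $(q-1)q^{m-1}$ elements otherwise. On $W_{j,m}$ the coefficient of $f$ is constant. It equals $s\,q^{-m/2}/\sqrt R$ if $j=0$, and $t\,q^{-(m+j-1)/2}/\sqrt R$ if $j\ge1$.

The squared coefficients of $f$ on $W_{j,m}$ therefore sum to $a_j/R$. Likewise, the coefficient of $g$ is constant on $W_{j,m}$, and its squares sum to $a'_j/R$. So $W_{j,m}$ contributes $\sqrt{a_ja'_j}/R$ to $\mathbb E fg$. These sets are disjoint and all other contributions are nonnegative, so
$$\mathbb E fg\ge\frac{R-k}{R}\,\rho_k .$$
Letting $R\to\infty$ completes the proof of Theorem 2. ∎

### Two remarks

**The two-vertex bound.** If $V_1=\{x_0\}$ and $V_2=\{x_k\}$, then all $d$ branches at $x_0$ are symmetric for $\mu_f$, and likewise at $x_k$ for $\mu_g$. Hence $t^2=t'^2=1/d$, and (3) and (5) give
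$$|\operatorname{corr}(f,g)|\le\frac{2q+b}{d}\,q^{-k/2}=\Big(k+1-\frac{2k}d\Big)q^{-k/2}.$$
This recovers the sharp bound of [2].

**The non-backtracking operator.** The number $q^{k-1}\rho_k$ is the norm of the $(k-1)$st power of $\begin{pmatrix}\sqrt q&q-1\\0&\sqrt q\end{pmatrix}$. This matrix is the block at the spectral edge $2\sqrt q$ in Lubetzky and Peres's decomposition of the non-backtracking operator of a finite regular graph [7, Propositions 3.1 and 4.1]. So $\rho_k$ is the value that their decomposition suggests when combined with the reduction in [1].
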